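\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\M{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Graph-expanded series\\ and a converse to 't~Hooft's naturalness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization of a theory of scalar fields $\phi$ in four dimensions is
a formal diffeomorphism of the space of quartic couplings, expanded over
Feynman graphs. It preserves the subspace fixed by any group of symmetries.
We prove a converse, for the actual values of the counterterms: if the fields
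interact through $|\phi|^2$ with sufficiently many generic singlets, the
counterterms span all the quartic couplings allowed by symmetry. This holds
in minimal subtraction and in every other subtraction scheme, and there is a
similar result for the masses.

Consequently, a homogeneous relation among the quartic couplings is preserved
by renormalization in the presence of arbitrary singlets if and only if it is
due to symmetry.

The proof rests on a linear formula which recovers the period of a graph, in
any dimension and for any powers of the propagators, from four-dimensional
counterterms.
\end{abstract}

\section*{Introduction}

In \cite{Frabetti}, A.~Frabetti described the renormalization of quantum
electrodynamics by groups of tree-expanded series, dual to the Hopf algebras
of \cite{BF}. The charge is renormalized by a tree-expanded diffeomorphism,
which projects to a usual series in one variable. One variable is enough
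because of the Ward identity, that is, because of a symmetry. A theory with
several couplings is renormalized in the same way by a diffeomorphism expanded
over graphs \cite{CK}. The group tells which diffeomorphisms are possible.
Much less is known, to all orders, about the one which the Feynman integrals
select.

A basic question on this diffeomorphism is which relations among the couplings
it preserves. Those imposed by a symmetry are preserved, and this is the basis
of G.~'t~Hooft's criterion of naturalness \cite{tHooft80}. The converse is a
common working assumption, cf.~\cite[Sec.~2]{Trautner}, often phrased as
Gell-Mann's principle: each term which is not forbidden by a symmetry is
generated. The difficulty is that the coefficient of a term is a sum of
Feynman integrals with signs, which may vanish up to an arbitrarily high
loop order.

We prove the converse for scalar fields, provided that they are allowed to
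interact with singlets. Let $\lambda$ be a quartic form on a Euclidean space
$V$, and let $O_\lambda\subset O(V)$ be its group of symmetries. Add fields
$\chi\in\R^M$ on which $O(V)$ acts trivially, with the potential
\begin{align}
\label{portal}
\Lambda(\phi,\chi)=\lambda(\phi)+\tfrac12|\phi|^2\,q(\chi)+\mu(\chi),
\tag{$*$}
\end{align}
where $q$ is quadratic and $\mu$ is quartic. This is the usual Higgs portal.
It breaks no symmetry of $\lambda$, so the counterterms of $\lambda$ are
$O_\lambda$-invariant. Theorem~\ref{span} says that, for large $M$ and generic
$(q,\mu)$, \emph{they span the whole space of $O_\lambda$-invariant quartic
forms}. Theorem~\ref{masses} is the corresponding result for the masses.
Theorem~\ref{relations} says that \emph{an algebraic cone of couplings is
preserved by renormalization in the presence of all singlets if and only if it
is a union of fixed spaces of subgroups of $O(V)$}. For relations which do not
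depend on the basis of $V$, it suffices to assume stability under the beta
function of minimal subtraction.

The singlets cannot simply be omitted, because two decoupled fields remain
decoupled although no subgroup of $O(2)$ forbids the coupling
$\phi_1^2\phi_2^2$. We do not decide whether this is the only kind of
exception for minimal subtraction without singlets. We do not treat the
renormalization of gauge and Yukawa couplings.
\bigskip

The proof has two parts. First, we show that a linear relation among
counterterms which persists under the insertion of sunsets is also a relation
among periods, in every dimension and with free powers of the propagators
(Theorem~\ref{residue}). The singlets make these insertions available on their
own lines. Then we move far from the physical values of the powers, and
separate the graphs by their poles.
\bigskip

The question has received much attention since P.~Ferreira, B.~Grzadkowski,
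O.~Ogreid and P.~Osland found a stable relation among masses which no ordinary
symmetry imposes \cite{GOOF}. Explanations by complexification, outer
automorphisms and spurions are given in \cite{HF,dBT,Pilaftsis,CM}. They
provide sufficient conditions for stability. Spaces of quartic couplings which
are stable at low loop order without a symmetry are constructed in
\cite{Beem}, and nonlinear relations without symmetry arise in
W.~Zimmermann's reduction of couplings \cite{Zimmermann}.

The idea that chains of insertions simulate a variable power of a propagator
comes from the computations with many flavours in quantum electrodynamics
\cite{PMP}. The analytic properties of Feynman integrals that we use go back
to E.~Speer \cite{Speer}, and the invariant theory is classical. The residue
of Section~\ref{section-satellites} expresses in terms of graphs the
appearance of the potential in the operator product of $|\phi|^2$ with itself.
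\bigskip

\noindent{\bf Notations.}
We write $S^kV$ for the real forms of degree $k$ on $V$, and $\Gamma$ for
Euler's function. Graphs may have multiple edges, self-loops and legs
(unpaired half-edges), and $|G|$ is the number of vertices of $G$. For a set
$S$ of vertices, $G[S]$ is the induced subgraph, and $G/S$ is obtained by
contracting it to a point. A connected graph is \emph{2-connected} if it has
no self-loop and no cut vertex. The dimension of space-time is a complex
variable $d$, and we set
\[
d=4-2\eps,\qquad \delta=d/2-1 .
\]

\tableofcontents

\section{Group of graph-expanded series}

This section recalls how a series expanded over graphs produces the bare
couplings of a scalar theory. We then specialize to the potential
(\ref{portal}), and separate the contribution of the singlets.

\subsection{Counterterms and bare couplings}
\label{section-bare}

A \emph{divergent graph} is a connected graph without bridges, with at least
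one loop, with four half-edges at each vertex, and with two or four legs. It
has $|G|$ loops in the first case and $|G|-1$ in the second. If it has $L$
loops, its amplitude is the meromorphic function
\[
A_G(a)=\int\prod_{j=1}^L\frac{d^dk_j}{\pi^{d/2}}\ \prod_e (k_e^2)^{-a_e}.
\]
The external momenta satisfy $p_i^2=1$, and also $p_i\cdot p_j=-1/3$ for
$i\neq j$ if there are four legs. The amplitude is the product of those of the
blocks of $G$, and it vanishes if no external momentum flows through some
block, for instance a self-loop. Let $A(G)\in\R((\eps))$ be its value for
$a_e=1$.

The series $Z=\sum Z(G)\,x^G$ expanded over divergent graphs, with
coefficients in $\R((\eps))$, form the group of Connes and Kreimer \cite{CK}.
Its law is
\begin{align}
\label{law}
(Z\star A)(G)=Z(G)+A(G)+\sum_\gamma Z(\gamma)\,A(G/\gamma).
\end{align}
Here $\gamma$ runs over the non-empty disjoint unions of proper divergent
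subgraphs, and $Z$ is extended multiplicatively. A component with four legs is
contracted to a vertex, and one with two legs is replaced by an edge. We call
$Z$ a \emph{subtraction scheme} if $Z\star A$ has coefficients in
$\R[[\eps]]$. Minimal subtraction is the scheme with coefficients in
$\eps^{-1}\R[\eps^{-1}]$. From now on we fix any subtraction scheme.

Let $E$ be a Euclidean space and $\Lambda\in S^4E$. We obtain a form
$G(\Lambda)$ on $E$ by putting the tensor $\partial^4\Lambda$ on each vertex
of $G$, contracting along the edges, and putting the field $\Phi\in E$ on the
legs. Set $z_G=(-1)^{|G|}Z(G)/|\Aut\,G|$. The symmetric matrix $K$ which
renormalizes the field, and the \emph{bare coupling} $\Lambda^0$, are given by
\begin{align}
\label{bare}
\tfrac12\langle\Phi,K\Phi\rangle
 =\tfrac12|\Phi|^2-\sum_{2\text{ legs}}z_G\,G(\Lambda),\qquad
\Lambda^0=\Big(\Lambda-\sum_{4\text{ legs}}z_G\,G(\Lambda)\Big)\circ K^{-1/2}.
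\end{align}
The \emph{bare mass} $m^0$ of a mass term $m\in S^2E$ is defined like
$\Lambda^0$, with first term $m$. The sum then runs over the graphs with four
legs and a distinguished \emph{mass vertex} carrying two of them. On this
vertex we put $\partial^2m$, and its two legs are disregarded in the
contraction and in $\Aut\,G$.

By a \emph{coefficient} of such a series we mean the coefficient of a power of
$\eps$ at a given loop order, that is, at a given degree in $\Lambda$.

A \emph{pattern} is any graph with four-valent vertices, possibly disconnected
or containing strands without vertices. Like a divergent graph, it defines a
tensor $P(\lambda)$ for each $\lambda\in S^4V$. The following fact is
classical.

\begin{lemma}
\label{invariants}
Each $O_\lambda$-invariant tensor is a linear combination of the tensors
$P(\lambda)$. In particular this holds in $S^4V$, in $S^2V$ and in
$\End(S^2V)$.
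\end{lemma}

\begin{proof}
An invariant tensor $w$ defines an equivariant map $g\lambda\mapsto gw$ on the
compact orbit of $\lambda$. Approximate it by a polynomial map and average
over $O(V)$. Thus the values at $\lambda$ of the equivariant polynomial maps
form a dense linear subspace of the invariants, hence all of them. These maps
are spanned by the patterns, by the first fundamental theorem for $O(V)$
\cite{Weyl}.
\end{proof}

\subsection{Singlets and hidden graphs}

Take now $E=V\oplus\R^M$ and the potential (\ref{portal}). It is even in
$\chi$, so $K$ preserves $V$. We study the restriction $\lambda^0$ of
$\Lambda^0$ to $V$.

Each edge is either \emph{visible} or \emph{hidden}, according to whether it
carries $\phi$ or $\chi$. The hidden edges form the \emph{hidden graph} $H$.
Its vertices are bivalent, with tensor $\partial^2q$, or four-valent, with
tensor $\partial^4\mu$. The bivalent ones also have two visible half-edges,
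which are contracted by the identity of $V$. The contribution of a graph is
the product of a visible factor $G(\lambda)$ and of the number $h_H(q,\mu)$
obtained by contracting along $H$. If the singlets have a mass term $m'$, we
also allow bivalent hidden vertices with tensor $\partial^2m'$.

Let $\RR$ be the real polynomial ring with one variable $h_H$ for each
connected hidden graph. For fixed $\lambda$, the coefficients of $\lambda^0$
are the evaluations of elements of $S^4V\otimes\RR$ which do not depend on
$M$.

\begin{lemma}
\label{hidden}
A non-zero element of $\RR$ is a non-zero function of $(q,\mu,m')$ for all
large $M$.
\end{lemma}

\begin{proof}
The monomials of $\RR$ correspond to the hidden graphs, connected or not. Give
distinct indices in $\{1,\dots,M\}$ to the edges of such a graph. The
resulting monomial in the entries of the tensors determines the graph, and it
occurs with a positive coefficient.
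\end{proof}

\section{Periods and counterterms}

We first collect the properties of the period of an arbitrary graph. Then we
show that, for a divergent graph, the period can be extracted linearly from
the counterterms.

\subsection{Periods of graphs with arbitrary indices}

Let $G$ be 2-connected, with $|G|\geq2$ and an \emph{index} $b_e\in\C$ on each
edge. Legs play no role here. Let $\psi_G=\sum_T\prod_{e\in T}\beta_e$ be the
sum over the spanning trees. On the hyperplane $\sum b_e=(|G|-1)d/2$ of the
space of $(d,b)$, the \emph{period} of $G$ is the projective integral
\[
I_G=\int_{\beta_e>0}\ \prod_e\frac{\beta_e^{b_e-1}}{\Gamma(b_e)}\
\frac{\Omega}{\psi_G^{d/2}},
\]
which is computed by setting one $\beta_e$ equal to $1$. If $G$ is not
2-connected we set $I_G=0$. For a set $S$ of vertices with $2\le|S|<|G|$, put
\[
\omega_S=(|S|-1)\,d/2-\sum_{e\in G[S]}b_e .
\]
We call $S$ a \emph{facet} if both $G[S]$ and $G/S$ are 2-connected.

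\begin{proposition}
\label{periods}
Let $G$ be 2-connected.
\begin{enumerate}
\item The integral converges on a non-empty open set, and
$I_G/\prod_S\Gamma(\omega_S)$ extends to an entire function, where $S$ runs
over the facets.
\item For a facet $S$ we have $(\omega_SI_G)|_{\omega_S=0}=I_{G[S]}\,I_{G/S}$.
\item Parallel edges can be merged by adding their indices. If $|G|=2$, then
$I_G=1/\Gamma(d/2)$.
\item If $|G|\geq3$, the two edges at a bivalent vertex can be replaced by one
edge of index $b'=b_1+b_2-d/2$. The new graph $G'$ satisfies
\[
I_G=\frac{\Gamma(d/2-b_1)\,\Gamma(d/2-b_2)\,\Gamma(b')}
{\Gamma(b_1)\,\Gamma(b_2)\,\Gamma(d/2-b')}\ I_{G'} .
\]
\end{enumerate}
\end{proposition}

These facts are known, cf.~\cite{Speer,Panzer}. The facets of the Newton
polytope of $\psi_G$ correspond to the above sets $S$ and to some of the
inequalities $b_e\geq0$ \cite{FS}, so that (1) is a case of the continuation
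theorem for Euler--Mellin integrals \cite{BFP}. One obtains (2) by sending
the parameters of $G[S]$ together to infinity, where the leading term of
$\psi_G$ is $\psi_{G[S]}\psi_{G/S}$. The rules (3) and (4) are Euler's beta
integral. The hyperplanes $\omega_S=-j$ are pairwise distinct, hence all the
poles are simple.
\bigskip

We need to specialize some indices. A \emph{marked graph} has three kinds of
edges: at least one \emph{free} edge, whose index is a variable; some
\emph{visible} edges, of index $\delta$; and at most one \emph{numerator}
$\nu$, of index $-1$. We require that it is connected and without bridges once
$\nu$ is removed.

\begin{lemma}
\label{marked}
The period of a marked graph $G$ restricts to a meromorphic function of $d$
and of the free indices. If $e$ is a free edge which is neither a self-loop
nor the only free edge, then
\begin{align}
\label{contraction}
\big((d/2-b_e)\,I_G\big)\big|_{b_e=d/2}=I_{G/e}\,/\,\Gamma(d/2).
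\end{align}
\end{lemma}

\begin{proof}
If $G$ is not 2-connected, neither is $G/e$, and there is nothing to prove.
Otherwise, let $v_S,\nu_S$ be the numbers of visible edges and of numerators
in $G[S]$, let $v'_S,\nu'_S$ be the same numbers in $G/S$, and let
$k=|G|-|S|$. Then
\begin{align}
\omega_S&=(|S|-1-v_S)\,d/2+v_S+\nu_S-\sum_{\text{free in }G[S]}b
\label{omega1}\\
&=(v'_S-k)\,d/2-v'_S-\nu'_S+\sum_{\text{free in }G/S}b.
\label{omega2}
\end{align}
Since there are no bridges, $G/S$ has at least $k+1$ visible or free edges.

A generic point of our subspace lies on a polar hyperplane only if some
$\omega_S$ is a constant $\leq0$ on the subspace. If $G[S]$ contains some but
not all of the free edges, $\omega_S$ is not constant. If it contains none and
$\omega_S$ is constant, then $v_S=|S|-1$ and $\omega_S>0$ by (\ref{omega1}).
If it contains all of them, then $v'_S>k$ and $\omega_S$ depends on $d$ by
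(\ref{omega2}). This proves the first assertion.

On $b_e=d/2$ there are two further cases. If $e$ is the only free edge of
$G/S$, then $\omega_S$ is constant only for $v'_S=k-1$, which is impossible.
If $e$ is the only free edge of $G[S]$, then $\omega_S$ is constant only for
$v_S=|S|-2$, and its value is $v_S+\nu_S$. This is $\leq0$ only if $G[S]$ is
the edge $e$ alone. Proposition~\ref{periods}(2) now gives
(\ref{contraction}). Both sides vanish if $e$ has a parallel edge, or if its
ends do not form a facet.
\end{proof}

\subsection{Counterterms of graphs with sunset insertions}

Let $G$ be a divergent graph with $L$ loops and let $D$ be a set of its edges.
Set $a_e=1+2u_e$ for $e\in D$, $a_e=1$ otherwise, and $b_e=d/2-a_e$. Let
$G^+$ be $G$ if it has four legs, and $G$ with its legs joined into a
numerator if it has two. For $D\neq\emptyset$ this is a marked graph, with
free edges $D$. Its period is defined on the hyperplane $\theta=0$, where
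\[
\theta=L\eps+2\sum_{e\in D}u_e .
\]
Let $\M_j$ be the ring obtained from $\R[[\eps,u]]$ by inverting the forms
$\ell\eps+2\sum_{e\in T}u_e$, for $1\le\ell\le j$ and $T\subset D$. For
$D\neq\emptyset$, the elements of $\M_{L-1}$ can be restricted to $\theta=0$.
Finally, set
\[
w_G=c\,\prod_{e\in G}\frac{\Gamma(b_e)}{\Gamma(a_e)},\qquad
c=\begin{cases}1&\text{for four legs},\\ -2/d&\text{for two legs}.\end{cases}
\]

\begin{lemma}
\label{amplitude}
We have $\theta A_G\in\M_{L-1}$. If $D\neq\emptyset$, its restriction to
$\theta=0$ is $w_GI_{G^+}$ if $G$ is 2-connected, and zero otherwise.
\end{lemma}

\begin{proof}
We may assume that $D$ contains all the edges, and set some $u_e$ to zero
afterwards. Suppose first that $G$ is 2-connected. If its legs are all at one
vertex, both $A_G$ and $I_{G^+}$ vanish. Otherwise, for a set $\gamma$ of
edges with $\ell(\gamma)$ loops, put
$\omega(\gamma)=\sum_\gamma a_e-\ell(\gamma)d/2$. Then $\omega=\omega(G)$
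equals $\theta$ for four legs and $\theta-1$ for two legs. In terms of the two
Symanzik polynomials,
\[
A_G=\Gamma(\omega)\int\prod_e\frac{\alpha_e^{a_e-1}}{\Gamma(a_e)}\
\mathcal{U}^{\omega-d/2}\,\mathcal{F}^{-\omega}\,\Omega .
\]
No proper partial sum of the external momenta vanishes. Therefore, in each
Hepp sector, $\mathcal{U}$ and $\mathcal{F}$ are monomials times positive
polynomials \cite{Speer}. Each sector variable corresponds to a non-empty
proper set $\gamma$. It has the exponent $\omega(\gamma)-\omega$ if $\gamma$
connects all the legs, and $\omega(\gamma)$ otherwise. The poles of the
integral occur where an exponent belongs to $-\N$.

If $\gamma$ is a forest, its exponent is positive at $\eps=u=0$. In the other
cases $1\le\ell(\gamma)\le L-1$, because $G$ has no bridges. The linear part
of the exponent is then, up to sign, one of the forms inverted in $\M_{L-1}$.
Thus $\theta A_G\in\M_{L-1}$.

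For four legs, the substitution $\beta_e=1/\alpha_e$ gives the value at
$\theta=0$. For two legs, the first Symanzik polynomial of $G^+$ is
$\alpha_\nu\mathcal{U}+\mathcal{F}$. Integrating over $\alpha_\nu$ we find
\[
A_G=\frac{\Gamma(d/2)\,\Gamma(\omega)}{\Gamma(d/2-\omega)}\
\prod_{e\in G}\frac{\Gamma(b_e)}{\Gamma(a_e)}\ I_{G^+}\big|_{b_\nu=\omega},
\]
and the residue at $\omega=-1$ is $w_GI_{G^+}$.

If $G$ is not 2-connected, either $A_G=0$, or the same argument applies to
each of its blocks. These have fewer than $L$ loops, so $A_G\in\M_{L-1}$.
\end{proof}

Let $\sigma$ be the \emph{sunset}, the graph with two vertices joined by three
edges, and let $z=Z(\sigma)$. We have
\[
A(\sigma)=\frac{\Gamma(1-\eps)^3\,\Gamma(2\eps-1)}{\Gamma(3-3\eps)}
=-\frac1{4\eps}+O(1).
\]
The proper quotients of $\sigma$ have a self-loop, so $z+A(\sigma)$ is
regular. Hence $1/z\in\eps\R[[\eps]]$ and
$\rho:=-A(\sigma)/z\in1+\eps\R[[\eps]]$. For $s\in\N^D$, let $G^{(s)}$ be the
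graph $G$ with a chain of $s_e$ sunsets inserted in each edge $e\in D$.

\begin{theorem}
\label{residue}
There is a unique $\tilde Z_G\in\theta^{-1}\M_{L-1}$ such that, for all
$r\in\N^D$,
\begin{align}
\label{transform}
\tilde Z_G\big|_{u=\eps r}=\sum_{s\le r}\ \prod_{e\in D}\binom{r_e}{s_e}\
(-z)^{-|s|}\ Z(G^{(s)}).
\end{align}
If $D\neq\emptyset$, the restriction of $\theta\tilde Z_G$ to $\theta=0$ is
$-\rho^{-L/2}\,w_G\,I_{G^+}$ if $G$ is 2-connected, and zero otherwise.
\end{theorem}

\begin{proof}
An element of $\M_L$ which vanishes for all $u=\eps r$ is zero, because each
homogeneous component of its numerator vanishes at all the points $(1,r)$.
This proves the uniqueness.

Let us apply (\ref{law}) to $G^{(s)}$. A quotient with a self-loop gives zero,
so we need only the subgraphs whose components are induced. Such a component
has no bridges. Hence, if it meets an inserted sunset it contains it, and if
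it is larger than this sunset it contains the whole chain with its two ends.
So the relevant subgraphs consist of some $\gamma^{(s)}$ and of some of the
sunsets inserted outside $\gamma$. Summing over the latter multiplies the
propagator of each $e\in D\setminus\gamma$ by $\ell_e^{\,s_e}$, where
$\ell_e=z+A(\sigma)(k_e^2)^{-2\eps}$. Moreover,
\[
\sum_{s_e}\binom{r_e}{s_e}(-z)^{-s_e}\,\ell_e^{\,s_e}
=\rho^{r_e}\,(k_e^2)^{-2\eps r_e}.
\]
The binomial sum of (\ref{transform}) therefore turns (\ref{law}) into
\begin{align}
\label{tilde-law}
\tilde R_G=\tilde Z_G+\tilde A_G+\sum_\gamma\tilde Z_\gamma\,\tilde A_{G/\gamma}
\qquad\text{at }u=\eps r .
\end{align}
Here $\tilde A_G=\exp\big(\eps^{-1}\log\rho\,\sum u_e\big)\,A_G$, and the
exponential is a unit of $\R[[\eps,u]]$. When several edges become one in
$G/\gamma$, their variables $u_e$ are added. The term $\tilde R_G$ is the
binomial sum of the regular series $(Z\star A)(G^{(s)})$. Since
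$\eps^{s_e}\binom{u_e/\eps}{s_e}$ is a homogeneous polynomial of degree $s_e$
in $(\eps,u_e)$, this sum, extended to all $s\in\N^D$, defines an element of
$\R[[\eps,u]]$.

We now define $\tilde Z_G$ by (\ref{tilde-law}), by induction on $L$. All the
graphs $\gamma$ and $G/\gamma$ have fewer than $L$ loops. Hence
$\tilde Z_G+\tilde A_G\in\M_{L-1}$, and the result follows from
Lemma~\ref{amplitude}.
\end{proof}

\noindent{\bf Example.}
Let $G$ be the one-loop graph with four legs, with one edge in $D$. The lowest
term of $\tilde Z_G$ is $-1/(\eps+2u)$. In minimal subtraction we have
$z=1/(4\eps)$, $Z(G)=-1/\eps$ and $Z(G^{(1)})=-1/(6\eps^2)+\cdots$. For $r=1$
the sum (\ref{transform}) is indeed $-1/(3\eps)+\cdots$.

\section{Separation of graphs by their periods}

Theorem~\ref{residue} will give free indices on the hidden edges only. We show
here that this is enough to distinguish the visible edges, if the free edges
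join all the vertices. We then describe a residue which absorbs the remaining
vertices, one at a time.

\subsection{Periods of complete graphs}

Let $X$ be a finite set with at least three elements, two of which are called
$1$ and $2$. Let $K_X$ be the complete graph on $X$, with free edges. We use
as coordinates $d$ and the free indices other than $b_{12}$.

\begin{lemma}
\label{independence}
Let $Q$ run over the graphs on $X$ without self-loops and with a given number
of edges, all visible. The periods $I_{K_X\cup Q}$ are linearly independent
over the meromorphic functions of $d$.
\end{lemma}

\begin{proof}
Write $I(d,b)$ for the period of $K_X$. The graph $Q$ is determined by the
vector of its multiplicities on the edges $e\neq12$, which we also call $Q$.
By Proposition~\ref{periods}(3) we have $I_{K_X\cup Q}=I(d,b+\delta Q)$.

At $d=2$ and $b_e=2/|X|$, all the numbers $\omega_S=(|S|-1)(1-|S|/|X|)$ are
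positive, so $I$ is holomorphic there. Writing $\psi^{-1}$ as a Gaussian
integral, by the matrix-tree theorem, we obtain near this point the convergent
integral
\[
I(2,b)=\pi^{2-|X|}\int_{\C^{|X|-2}}e^{b\cdot l(z)}\,dz,\qquad
l_{ij}=-\log|z_i-z_j|^2,\quad z_1=0,\ z_2=1 .
\]

Suppose that $\sum_Qc_Q(\delta)\,I(d,b+\delta Q)=0$ with some $c_Q\neq0$. The
function $\sum_Qc_Q(\delta)e^{\delta Q\cdot\xi}$ is not zero. Its Laurent
series at $\delta=0$ therefore starts with $\delta^jp(\xi)$, where $p$ is a
non-zero polynomial. By Taylor's formula, the term in $\delta^j$ of our
relation is $p(\partial_b)\,I(2,b)=0$. Applying $\bar p(\partial_b)$ and
taking $b$ real, we get $\int|p(l)|^2e^{b\cdot l}\,dz=0$. Hence $p(l(z))=0$
for all $z$.

This identity persists if $z$ and $\bar z$ are independent variables.
Continuation around $z_i=z_j$ changes $l_{ij}$ by $2\pi\sqrt{-1}$, and leaves
the other logarithms unchanged. Thus $p$ vanishes on a translate of a Zariski
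dense lattice, which is a contradiction.
\end{proof}

\subsection{Graphs with satellites}
\label{section-satellites}

An \emph{$X$-graph} is a marked graph of the following form. Its free edges
are those of $K_X$, and one edge $xy_x$ for each $x$ in some subset of
$X\setminus\{1,2\}$. The new vertices $y_x$ are distinct, and are called
\emph{satellites}. The other vertices outside $X$ are called \emph{inner}.
Counting the legs, each satellite has two visible half-edges and each inner
vertex has four. There are at most four legs outside $X$. If there is a
numerator, there are at most two, and each end of the numerator outside $X$
carries a leg.

The \emph{weight} of an $X$-graph is its number of inner vertices plus its
number of numerators. We set
\[
\kappa_+=\frac1{(\delta-1)\,\Gamma(\delta)\,\Gamma(d/2)},\qquad
\kappa_-=\frac{-1}{(\delta+1)\,\Gamma(\delta)\,\Gamma(d/2)} .
\]
By Proposition~\ref{periods}, $\kappa_+$ is the period of the triangle with
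indices $2,\delta,\delta$.

\begin{lemma}
\label{satellite}
Let $G$ be a 2-connected $X$-graph, $y=y_x$ a satellite, and $b$ the index of
the free edge $xy$. Then $((2-b)I_G)|_{b=2}$ is the sum of the following
terms.
\begin{enumerate}
\item[(a)] A term $\kappa_+I_{G'}$ for each visible path $x,v,y$, and a term
$\kappa_-I_{G'}$ for each visible path $x,y,v$, with $v\notin X$. Here $G'$ is
obtained by contracting the path together with the free edge $xy$.
\item[(b)] A term $\kappa_+I_{G-\{y,v\}}$ if $y$ has one leg, $v$ is an inner
vertex with two legs, and there is a visible path $y,v,w$ with $w\neq x$.
A term $I_{G-y}/\Gamma(d/2)$ if $y$ is an end of the numerator and has a
visible edge $yw$ with $w\neq x$.
\end{enumerate}
Each non-zero term is given by an $X$-graph whose weight is one less than that
of $G$, except for the terms (a) in which $v$ is a satellite.
\end{lemma}

\begin{proof}
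\emph{Case 1: there is a visible edge $xy$.} We merge it with the free edge,
into an edge of index $b+\delta$. Since $x$ is not a cut vertex, $y$ has
exactly one more edge, which goes to a vertex $v\neq x$. We remove $y$ by
Proposition~\ref{periods}(4), and obtain a marked graph with a new free edge
$xv$.

If $yv$ is the numerator, the factor $1/\Gamma(-1)$ shows that $I_G=0$, and no
term (a) or (b) is present. If $yv$ is visible, the new edge has index
$b-2+d/2$, and the factor is
\[
\frac{1}{(1-b)\,(b+\delta-1)\,\Gamma(\delta)} .
\]
By (\ref{contraction}) we get $\kappa_-I_{G'}$. If $v\in X$ this vanishes,
because the edge $xv$ of $K_X$ becomes a self-loop. A possible path $x,v,y$
also gives zero, because the visible edge $xy$ becomes a self-loop.
\medskip

\emph{Case 2: there is no visible edge $xy$.} We list the polar hyperplanes
through a generic point of $b=2$. As in the proof of Lemma~\ref{marked}, the
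edge $xy$ must be the only free edge of $G[S]$, or the only free edge of
$G/S$.

In the first situation, (\ref{omega1}) is constant only if $v_S=|S|-1$, and
its value is $|S|-3+\nu_S$. We cannot have $|S|=2$, so a pole requires $|S|=3$
and $\nu_S=0$. As $G[S]$ is 2-connected, it is a triangle on $x,y,v$ with
$v\notin X$.

In the second situation, the complement of $S$ consists of $y$ and of $k-1$
inner vertices. The form (\ref{omega2}) is constant only if $v'_S=k$, and its
value is $2-k-\nu'_S$. Let $j$ be the number of visible edges between $S$ and
its complement. We have $j\geq1$, because $xy$ is not a bridge. Counting the
half-edges, the number of legs in the complement is
\[
2+4(k-1)-(2k-j)=2k-2+j .
\]
Without a numerator this is at most $4$, so $k\leq2$. With a numerator it is
at most $2$, so $k=1$. A pole therefore requires $k=2$ and no numerator, or
$k=1$ and $\nu'_S=1$. These are the two configurations (b). The quotient $G/S$
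is respectively the triangle with indices $2,\delta,\delta$, or a graph with
two vertices.

Each hyperplane found is of the form $\omega_S=0$, and its residue
$I_{G[S]}I_{G/S}$ is holomorphic at our generic point, by Lemma~\ref{marked}.
Extend these residues holomorphically off their hyperplanes. Then
$I_G-\sum_SI_{G[S]}I_{G/S}/\omega_S$ has no polar divisor near this point, and
so it is holomorphic there. On our subspace, $\omega_S=2-b$ in the first
situation and $\omega_S=b-2$ in the second. This gives the terms (a), and
gives the terms (b) with a minus sign, \emph{which we include in their
definition}.

Finally, a non-zero term (b) is given by a 2-connected graph without
numerator, in which only $w$ has gained a leg. The last assertion is now
clear.
\end{proof}

\section{Couplings generated by renormalization}

We can now determine the span of the counterterms, first for the quartic
couplings and then for the masses. The description of the relations preserved
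by renormalization follows.

\subsection{Quartic couplings}

Fix $\lambda\in S^4V$, and regard the coefficients of $\lambda^0$ as elements
of $S^4V\otimes\RR$.

\begin{proposition}
\label{key}
Let $f$ be a homogeneous polynomial on $S^4V$. Suppose that, for all but
finitely many connected hidden graphs $H$, the coefficient of the monomial
$h_H$ in $f(\lambda^0)$ vanishes at every loop order. Then the differential
$t=df_\lambda$ vanishes on $(S^4V)^{O_\lambda}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{invariants}, it suffices to show that $t(P(\lambda))=0$ for each
pattern $P$ with four legs. Let $X_4$ be its set of vertices, and
$n=|X_4|\geq0$. Insert at least two bivalent vertices, carrying the identity
of $V$, on each edge, leg and strand. This does not change $P(\lambda)$. Then
$P$ is a simple graph on a set $X=X_2\sqcup X_4$, as large as we wish, and each
$x\in X_4$ has four distinct neighbours in $X_2$. We choose $1,2\in X_2$.
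\medskip

\emph{Step 1: the hidden graph.} Take $K_X$, add a satellite $y_x$ for each
$x\in X_4$, and double all the edges. Each $x\in X$ now has an even valence
$2j\geq4$. Replace it by a path with $j$ vertices. The first vertex, still
called $x$, receives one of the $2j$ edges. The last receives three, among
which are those going to $y_x$, and the others receive two. We obtain a
connected hidden graph $H$, whose bivalent vertices are the elements of $X$
and the satellites. Every vertex of each path has an edge to another path.

Let $D$ be the set of edges of $H$. We take $X$ so large that the hypothesis
holds for all the graphs $H^{(s)}$, $s\in\N^D$.
\medskip

\emph{Step 2: from counterterms to periods.} Set $L=|H|+n-1$. The divergent
graphs with hidden graph $H^{(s)}$ are the graphs $G^{(s)}$, where $G$ has
hidden graph $H$. We enumerate them by numbering the inner vertices, which
carry $\lambda$, and pairing the visible half-edges in all possible ways.

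Since $H^{(s)}$ is connected, a term of $f(\lambda^0)$ proportional to
$h_{H^{(s)}}$ contains one such graph, and otherwise only graphs without
hidden edges. The hypothesis, at the loop order $L+2|s|$ and multiplied by
$|\Aut\,H^{(s)}|$, is therefore a finite relation
\[
\sum_Gc_G\,Z(G^{(s)})=0,
\]
where $G$ has at most $L$ loops and $c_G\in\R((\eps))$ does not depend on $s$.
If $G$ has exactly $L$ loops, no other graph occurs in the term, and
$c_G\in\R$. There are then two possibilities. Either $G$ has four legs and $n$
inner vertices, and $c_G$ is $t(G(\lambda))$ times a fixed non-zero constant.
Or $G$ comes from $K^{-1/2}$, and has two legs and $n-1$ inner vertices.

Theorem~\ref{residue} gives $\sum c_G\tilde Z_G=0$. Multiply by $\theta$ and
restrict to $\theta=0$. The graphs with fewer than $L$ loops disappear, since
their terms belong to $\M_{L-1}$. The factors of $w_G$ attached to $D$ are the
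same for all graphs. Dividing by the common factors and continuing
analytically, we find
\begin{align}
\label{relation}
\sum_{4\text{ legs}}t(G(\lambda))\,I_G+\sum_{2\text{ legs}}c'_G(d)\,I_{G^+}=0
\end{align}
for all $d$ and all free indices. The sums run over the 2-connected pairings
with $L$ loops, and the functions $c'_G$ are meromorphic.
\medskip

\emph{Step 3: contraction of the paths.} We contract the edges of the paths of
Step~1 by (\ref{contraction}), and we merge the doubled edges. If this makes
an edge $xy_x$ a bridge of $G$, the side of $y_x$ has an even number of legs.
No numerator crosses the bridge, and the period vanishes. Hence
(\ref{relation}) becomes a relation of the same form among $X$-graphs, with
$n$ satellites and weight $n$.

If a pairing is 2-connected after the contraction, it was so before, because
every vertex of a path has an edge to another path. So all such pairings occur
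in the relation.
\medskip

\emph{Step 4: removal of the satellites.} For each $x\in X_4$ in turn, we take
the coefficient of $(2-b_{xy_x})^{-1}$ and apply Lemma~\ref{satellite}.
Suppose that a term (a) absorbs another satellite $y_{x'}$. It then depends on
$b_{x'y_{x'}}$ and $b_{xx'}$ only through their sum. So do its Laurent
coefficients in the indices of the other satellites. They have no pole along
$b_{x'y_{x'}}=2$, and thus the term disappears at the turn of $x'$.

In all other terms the weight decreases by one at each turn. We end with
\[
\sum_Qc_Q(d)\,I_{K_X\cup Q}=0,
\]
where all the graphs $Q$ have $|X|+n-2$ edges. Lemma~\ref{independence} gives
$c_P=0$.
\medskip

\emph{Step 5: computation of $c_P$.} Before its turn, a vertex $x\in X_4$ has
at most two visible edges. Their number can increase only by a term (a) at the
turn of $x$. To end with $P$ we must therefore use a term (a), and absorb an
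inner vertex, at each of the $n$ turns. In particular the graphs with two legs
do not contribute.

There are $n!$ ways to assign an inner vertex $v$ to each $x$. Then there are
$2\cdot2\cdot4\cdot3=48$ ways to pair the half-edges into a path $x,v,y_x$,
and $2\cdot2\cdot4=16$ ways to pair them into a path $x,y_x,v$. In both cases,
the four remaining half-edges carry the tensor $\partial^4\lambda$. Finally
there is a number $N_P>0$ of ways to pair the remaining half-edges into $P$.
All the graphs met in this process are 2-connected, because each $y_x$ and $v$
lie on a path $x,y_x,v,w$ with $w\in X_2$. Hence, up to a power of
$\Gamma(d/2)$,
\[
c_P=n!\,N_P\,(48\kappa_++16\kappa_-)^n\ t(P(\lambda)),\qquad
48\kappa_++16\kappa_-
=\frac{32\,(\delta+2)}{(\delta^2-1)\,\Gamma(\delta)\,\Gamma(d/2)} .
\]
The last function is not zero. Therefore $t(P(\lambda))=0$.
\end{proof}

\begin{theorem}
\label{span}
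Fix any subtraction scheme and any $\lambda\in S^4V$. For all large $M$, and
for $(q,\mu)$ outside a proper algebraic subset, the coefficients of the bare
coupling $\lambda^0$ span the space $(S^4V)^{O_\lambda}$.
\end{theorem}

\begin{proof}
Set $F=(S^4V)^{O_\lambda}$. The coefficients $v_i$ belong to $F\otimes\RR$, by
equivariance. Suppose that they do not span $F$ over the field of fractions of
$\RR$. Then they are all annihilated by a non-zero
$t=\sum_ht_h\,h\in F^*\otimes\RR$, where $h$ runs over the monomials.

Choose $h$ of minimal degree with $t_h\neq0$, and let $h_H$ be a variable
which does not occur in $t$. The coefficient of $h\,h_H$ in $t(v_i)$ is the
coefficient of $h_H$ in $t_h(v_i)$, which therefore vanishes.
Proposition~\ref{key}, applied to a linear extension of $t_h$, gives $t_h=0$.
This is a contradiction.

Hence some determinant of size $\dim F$ formed with the $v_i$ is non-zero in
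$\RR$. We conclude by Lemma~\ref{hidden}.
\end{proof}

\noindent{\bf Example.}
No fixed loop order is sufficient. Let $C$ be the disjoint union of two cycles
of lengths $3\le p<p'$, and let
$\lambda=\sum_i\phi_i^4+\sum_{ij\in C}\phi_i^2\phi_j^2$. On the unit sphere,
$\lambda$ is maximal exactly on the axes. So $O_\lambda$ consists of the signed
permutations which preserve $C$, and none of them exchanges the cycles.
Nevertheless, a pattern with fewer than $(p-1)/2$ vertices gives the same
coefficient to all the monomials $\phi_i^4$, because it only sees a segment of
a cycle around $i$. The equality of these couplings thus holds up to an
arbitrarily high order as $p$ grows. By Theorem~\ref{span}, with generic
singlets it eventually fails.

\subsection{Masses}

The bare mass is linear in the mass terms. For this reason, its selection
rules depend on the representation of $O_\lambda$ to which a mass term
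belongs. They are again the only ones.

\begin{theorem}
\label{masses}
Fix any subtraction scheme and any $\lambda\in S^4V$. For all large $M$ and
generic couplings of the singlets, the coefficients of the restriction to $V$
of the bare mass span
\begin{enumerate}
\item the space $(S^2V)^{O_\lambda}$, if the mass term is a generic
$m'(\chi)$;
\item the space $\End_{O_\lambda}(S^2V)\cdot m$, if the mass term is a given
traceless $m(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficients lie in these spaces by equivariance. As in
Theorem~\ref{span}, it suffices to prove the analogue of
Proposition~\ref{key} for a linear form $t$ on $S^2V$.

(1) Take a pattern $P$ with two legs, and construct $H$ as before. Subdivide
one edge of a path by the mass vertex. The graphs which come from $K$ do not
contain this vertex, so only the first sum of (\ref{relation}) is present. The
mass vertex is contracted in Step~3. Steps 4 and 5 apply, with one more edge
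in each $Q$, and give $t(P(\lambda))=0$.

(2) By Lemma~\ref{invariants}, we must show that $t(P(\lambda,m))=0$, where
$P$ has two legs, $n$ four-valent vertices, and a bivalent vertex $x_0$
carrying $m$. Subdivide $P$ as before, and add to it a disjoint triangle of
bivalent vertices, one of which is called $x_1$. Let $P'$ be the resulting
graph on $X$, and choose $1,2\in X_2\setminus\{x_0,x_1\}$.

For $i=0,1$ we perform Steps 1 to 3 with one more satellite $y$, attached to
$x_i$. The graphs with four legs have $n$ inner vertices carrying $\lambda$,
and the mass vertex as a further inner vertex. Those with two legs come from
$m\circ K^{-1/2}$ and have $n$ inner vertices. All have weight $n+1$, and the
coefficient of a pairing does not depend on $i$.

In Step~4 we treat $y$ first. To end with $P'$, the other $n$ turns must
absorb all the vertices carrying $\lambda$. So the first turn is either a term
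(a) which absorbs the mass vertex, or a term (b). There are $8$ paths of each
kind through the mass vertex. Up to a common factor, the terms (a) therefore
contribute
\[
n!\,N_{P'}\,(48\kappa_++16\kappa_-)^n\,(8\kappa_++8\kappa_-)\ t(P'_i),
\]
where $P'_i$ is the contraction of $P'$ with $m$ at $x_i$ and the identity at
the other bivalent vertices. A term (b) with $w\in\{x_0,x_1\}$ leaves at most
one visible edge at $w$, and cannot lead to $P'$. The other terms (b) are the
same for $i=0$ and $i=1$.

The coefficient of $P'$ vanishes in both cases, and $\kappa_++\kappa_-\neq0$.
Subtracting, we get $t(P'_0)=t(P'_1)$. Now
$P'_0=\dim V\cdot P(\lambda,m)$, whereas $P'_1$ contains the trace of $m$ as a
factor and is zero.
\end{proof}

\noindent{\bf Example.}
In the model with two fields of \cite{HF}, the group $O_\lambda$ contains the
quarter turn, which acts by $-1$ on the traceless quadratic forms. The space
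(2) then consists of traceless forms. This is the stable relation
$m_{22}^2=-m_{11}^2$ of the kind found in \cite{GOOF}. It survives massless
singlets, and by (1) it does not survive generic massive ones.

\subsection{Relations preserved by renormalization}

A \emph{cone} is the real zero set of a family of homogeneous polynomials. A
vector field is \emph{tangent} to a cone if it preserves the ideal of the
polynomials which vanish on it.

Let $\beta=\sum_{L\geq1}\beta_L$ be the beta function of minimal subtraction.
It is an $O(E)$-equivariant formal vector field on $S^4E$, and $\beta_L$ is
homogeneous of degree $L+1$ and independent of $\eps$. We recall its relation
with the counterterms \cite{tHooft73,JO,HT}. There is an equivariant series
$R=1+\cdots$ of orthogonal matrices such that $\Lambda^1=\Lambda^0\circ R$
satisfies
\begin{align}
\label{RG}
(\beta-2\eps\,\mathcal{E})\,\Lambda^1=-2\eps\,\Lambda^1,
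\end{align}
where $\mathcal{E}$ is the Euler vector field. The rotation $R$ accounts for
the choice of a square root of $K$.

\begin{theorem}
\label{relations}
For any subtraction scheme and any cone $W\subset S^4V$, the following
conditions are equivalent.
\begin{enumerate}
\item For all $\lambda\in W$ and all $M,q,\mu$, each polynomial which vanishes
on $W$ vanishes on the bare coupling $\lambda^0$.
\item For each $\lambda\in W$, the cone $W$ contains the whole space
$(S^4V)^{O_\lambda}$.
\end{enumerate}
If $W$ is $O(V)$-invariant, they are also equivalent to the following one.
\begin{enumerate}
\item[3.] For each $M$, the potentials (\ref{portal}) with $\lambda\in W$ lie
in a cone $\W\subset S^4(V\oplus\R^M)$ to which $\beta$ is tangent, and whose
elements restrict on $V$ to elements of $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) implies (1) by equivariance. It also implies (3), if we take for
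$\W$ the Zariski closure of the union of the spaces
$S^4(V\oplus\R^M)^{O_\lambda}$ for $\lambda\in W$.

Assume (1). By Lemma~\ref{hidden} and Proposition~\ref{key}, all the vector
fields $\lambda\mapsto P(\lambda)$ are tangent to $W$. Fix $\lambda\in W$ and
set $F=(S^4V)^{O_\lambda}$. These fields are also tangent to $F$, and they
span $F$ at $\lambda$ by Lemma~\ref{invariants}. Suppose that $f$ vanishes on
$W$ but not on $F$, and let $j$ be the order of $f|_F$ at $\lambda$. Then
\[
(P_1\cdots P_jf)(\lambda)=d^jf_\lambda\big(P_1(\lambda),\dots,P_j(\lambda)\big)
\]
is non-zero for suitable patterns. But $P_1\cdots P_jf$ vanishes on $W$. This
contradiction proves (2).

Assume finally (3), with $W$ invariant. Let $f$ be a homogeneous polynomial
which vanishes on $\W$, and let $f_L$ be the term of $f(\Lambda^1)$ with $L$
loops, so that $f_0=f$. Equation (\ref{RG}) gives
$2\eps Lf_L=\sum_{l=1}^L\beta_lf_{L-l}$. By induction, all the $f_L$ vanish on
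$\W$. For the potentials (\ref{portal}) with $\lambda\in W$, the restriction of
$\Lambda^1$ to $V$ therefore satisfies the equations of $W$. The rotation $R$
preserves $V$, because $\Lambda$ is even in $\chi$. Since $W$ is invariant,
$\lambda^0$ satisfies the same equations. Thus (1) holds for minimal
subtraction, and (2) follows.
\end{proof}

A model is usually given by linear relations in a particular basis. In this
case one group of symmetries is enough.

\begin{corollary}
Let $W\subset S^4V$ be a linear subspace which satisfies condition (3). There
is a compact group $\mathcal{G}\subset O(V)$ such that $O(V)\cdot W$ and
$O(V)\cdot(S^4V)^{\mathcal{G}}$ have the same Zariski closure.
\end{corollary}

\begin{proof}
The Zariski closure $\overline W$ of $O(V)\cdot W$ satisfies (3), with the
closures of the sets $O(V)\cdot\W$. The group $O(V)$ has finitely many
conjugacy classes of stabilizers in $S^4V$. By Theorem~\ref{relations},
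$\overline W$ is therefore a finite union of closures of sets
$O(V)\cdot(S^4V)^{\mathcal{G}}$. Since $W$ is irreducible, it is contained in
one of them.
\end{proof}

These results also constrain the theories with gauge fields and fermions, such
as the models with several Higgs doublets. If a relation among the quartic
couplings survives singlets for all values of the gauge and Yukawa couplings,
it does so when these vanish. It is then described by
Theorem~\ref{relations}.

\end{document}
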